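\documentclass[a4paper,10pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newcommand{\hd}[1]{\par\vspace{2mm}{\sc #1}\ \ }
\newcommand{\qedd}{\hspace*{\fill}$\Box$\par\vspace{2mm}}
\newcommand{\sect}[1]{\par\vspace{5mm}\noindent{\large\bf #1}\par\vspace{1mm}}
\newcommand{\subs}[1]{\par\vspace{3mm}\noindent{\bf #1}\par\vspace{1mm}}
\newcommand{\dist}{{\rm dist}}
\begin{document}

\begin{center}
{\bf \Large Generic conformally flat hypersurfaces\\[1mm] and the topology of closed 3-manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{2mm}
{\bf Abstract} \ We study closed conformally flat hypersurfaces $M$ of an arbitrary conformally flat 4-manifold. Suppose that $M$ has three distinct principal curvatures at one point. We first show that almost every curvature surface orthogonal to the middle principal direction is complete in its Guichard coordinates, and that its lift to the universal covering of $M$ spreads out at a linear rate. We then deduce that $\pi_1(M)$ contains $\mathbb Z^2$. Thus Cartan's theorem, that conformally flat hypersurfaces of dimension at least four are branched channel hypersurfaces, holds in dimension three for every closed manifold whose fundamental group has no subgroup $\mathbb Z^2$. Up to finite coverings, exactly two of Thurston's eight geometries, $R^3$ and $H^2\times R$, admit a point with three distinct principal curvatures. No assumption is made on the set where principal curvatures coincide.

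\sect{1. Introduction}

The purpose of this paper is to show that a single generic point of a closed conformally flat hypersurface restricts its topology, whatever the ambient conformally flat manifold is. A point of a 3-dimensional hypersurface is called {\it generic} if the three principal curvatures there are distinct. All manifolds and maps are of class $C^\infty$, and ``conformally flat'' means locally conformally flat.

\vspace{2mm}
Cartan \cite{ca} proved that a conformally flat hypersurface of dimension $n\geq4$ has everywhere a principal curvature of multiplicity at least $n-1$. Such a hypersurface is called a {\it branched channel hypersurface}. For $n=3$ this fails, and generic points occur. Around a generic point there are curvature line coordinates $(x,y,z)$, unique up to signs and translations, in which the induced metric is
$$g=e^{2P}\left(\cos^2\varphi\,(dx)^2+\sin^2\varphi\,(dy)^2+(dz)^2\right),\qquad e^{-2P}=(\kappa_1-\kappa_3)(\kappa_3-\kappa_2). \eqno{(1.1)}$$
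Here $\kappa_3$ is the middle principal curvature and belongs to the $z$-direction. These coordinates form the canonical Guichard net (\cite{he1}, \cite{he2}). In \cite{bhs} and \cite{su}, generic hypersurfaces are constructed locally as evolutions in $z$ of data on a surface $z={\rm const}$. We call these surfaces the {\it $z$-surfaces}.

Closed conformally flat hypersurfaces of $R^{n+1}$ were classified for $n\geq 4$ by do Carmo, Dajczer and Mercuri \cite{cdm} and by Pinkall \cite{pi}. Recently Lai and Zhu \cite{lz} settled the case $n=3$, by proving that a closed conformally flat hypersurface of $R^4$ has no generic point. Their proof integrates a divergence whose sign comes from the Gauss equation of $R^4$. In a hyperbolic 4-manifold this sign is lost. In a general conformally flat 4-manifold the conclusion itself is false, as the product of the Clifford torus and $S^1$ in $S^3\times S^1$ shows. So it is natural to ask which closed 3-manifolds can carry a generic point at all.

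\vspace{2mm}
Throughout, $M$ is a closed connected 3-manifold and $N$ is a conformally flat Riemannian 4-manifold, which need not be complete. We consider an immersion $f:M\to N$ whose induced metric $g$ is conformally flat. We write $\Omega\subset M$ for the open set of generic points, and $\tilde M$ for the universal covering of $M$. For $\xi\in R^2$ we put $|\xi|_\infty=\max(|\xi_1|,|\xi_2|)$.

\hd{Main Theorem 1.} {\it Suppose that $\Omega\neq\emptyset$. Then there is a constant $c>0$ such that the following hold for almost every $p\in\Omega$.

(1) The $z$-surface through $p$ is complete for the flat metric $(dx)^2+(dy)^2$. That is, its parametrization by $(x,y)$ extends to an immersion $\psi:R^2\to\Omega$.

(2) A lift $\tilde\psi:R^2\to\tilde M$ satisfies \ $\dist(\tilde\psi(\xi),\tilde\psi(\xi'))\geq c\,|\xi-\xi'|_\infty$ \ for all $\xi,\xi'\in R^2$.}

\hd{Main Theorem 2.} {\it (1) If $\pi_1(M)$ has no subgroup isomorphic to $\mathbb Z^2$, then every conformally flat hypersurface $f:M\to N$ is a branched channel hypersurface.

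(2) Let $M$ be modelled on one of Thurston's eight geometries. Then some finite covering of $M$ is realized, in some conformally flat 4-manifold, as a conformally flat hypersurface with a generic point if and only if the geometry is $R^3$ or $H^2\times R$.}

\vspace{2mm}
Part (1) applies to every closed hyperbolic 3-manifold, with any flat conformal structure on it. It also applies to every $\pi_1$-injective hypersurface of a closed hyperbolic 4-manifold (Corollary 5.1). When the conformal structure is the hyperbolic one, the hypersurface can be bent only along geodesic spheres and along surfaces parallel to closed totally geodesic ones (Corollary 5.2).

\vspace{2mm}
The main difficulty is that $M\setminus\Omega$ is a closed set of unknown shape, at which the Guichard net degenerates. In \S2 we attach to $f$ a family of flat connections $D^\lambda$ which is smooth on the whole of $M$. In \S3 we compute the exponential growth of its parallel transport as $\lambda\to\infty$. This shows that straight segments of the Guichard net are minimizing, even among paths which pass through $M\setminus\Omega$. In \S4 we combine this fact with a H\"older estimate and a lemma of Sard type to obtain Main Theorem 1. Main Theorem 2 is proved in \S5.

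The family $D^\lambda$ is a form of the known associated family (\cite{he2}; see also \cite{bc}). The idea of reading a metric from the growth of parallel transport is borrowed from the work of Katzarkov, Noll, Pandit and Simpson \cite{knps} on Riemann surfaces. Integral formulas for closed hypersurfaces that are generic everywhere were given in \cite{jl}. Our theorems and that of \cite{lz} do not imply each other. We do not decide which non-geometric manifolds with $\mathbb Z^2\subset\pi_1(M)$ carry generic points, nor whether $\pi_1$-injectivity is needed in Corollary 5.1.

\sect{2. Preliminaries}

All our assertions may be checked on a double covering of $M$. We therefore assume that $f$ has a unit normal field $n$. Let $A$ be the shape operator and $\nabla$ the Levi-Civita connection of $g$.

\subs{2.1. The Guichard net}

Let $\kappa_1\geq\kappa_3\geq\kappa_2$ be the principal curvatures. Let $e_1,e_2,e_3$ be corresponding orthonormal principal vectors, with dual forms $\omega_1,\omega_2,\omega_3$. We put
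$$a:=\kappa_1-\kappa_3,\qquad b:=\kappa_3-\kappa_2,\qquad m:=a+b,\qquad \bar m:=\max_M m.$$
Then $\Omega=\{ab>0\}$. On $\Omega$ the three forms
$$dx=\sqrt{am}\;\omega_1,\qquad dy=\sqrt{bm}\;\omega_2,\qquad dz=\sqrt{ab}\;\omega_3 \eqno{(2.1.1)}$$
are defined up to sign, and they are closed (\cite{ca}, \cite{he1}; a proof is also in \cite[Lemma 2.2]{lz}). This fact is usually stated in $R^4$. It holds in $N$ because the forms are invariant under conformal changes of the ambient metric. Thus
$$g=l_1^2(dx)^2+l_2^2(dy)^2+l_3^2(dz)^2,\qquad l_1=(am)^{-1/2},\quad l_2=(bm)^{-1/2},\quad l_3=(ab)^{-1/2},$$
which is (1.1). We shall use the relations
$$l_1^2+l_2^2=l_3^2=m\,l_1l_2l_3,\qquad l_1\leq 1/a,\qquad l_2\leq 1/b. \eqno{(2.1.2)}$$

The absolute values $|dx|,|dy|,|dz|$ in (2.1.1) make sense on all of $M$, since the coefficient of $\omega_i$ vanishes wherever $\kappa_i$ is not simple. The discriminant $\Delta:=(abm)^2$ of $A$ is a smooth function on $M$ whose zero set is $M\setminus\Omega$. Since $ab\leq m^2$, every unit vector $X$ satisfies
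$$|dx(X)|\leq\bar m,\qquad |dy(X)|\leq \bar m,\qquad |dz(X)|\leq\Delta^{1/6}. \eqno{(2.1.3)}$$

Fix $K\geq1$ such that $|(\nabla_XA)Y|\leq K|X||Y|$ on $M$.

\hd{Lemma 2.1.} {\it Let $a\geq a_0>0$ at a point $p\in\Omega$. Let $p'$ be joined to $p$ by a piece of an $x$-line in $\Omega$ along which $x$ changes by at most $a_0^2/(8K)$. Then $l_2(p)\leq 2\,l_2(p')$. The same holds with $(a,x,l_2)$ replaced by $(b,y,l_1)$.}

\hd{Proof.} Differentiating $Ae_i=\kappa_ie_i$, we have
$$X\kappa_i=g((\nabla_XA)e_i,e_i),\qquad m\,g(\nabla_{e_2}e_1,e_2)=g((\nabla_{e_2}A)e_1,e_2).$$
Moreover $g(\nabla_{e_2}e_1,e_2)=e_1(\log l_2)$, as in any orthogonal coordinate system. Since $\partial_x=l_1e_1$ and $l_1\leq1/a$, we obtain
$$|(a^2)_x|\leq4K,\qquad |(\log l_2)_x|\leq K/a^2 .$$
Hence $a^2\geq a_0^2/2$ between $p$ and $p'$, and $\log l_2$ changes by at most $1/4$. The second assertion is proved in the same way. \qedd

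\subs{2.2. A family of flat connections}

Let $S$ be the Schouten $(1,1)$-tensor of a Riemannian manifold $(W,g)$ of dimension at least three, normalized so that $S=\frac12{\rm Id}$ on the unit sphere. The tractor connection on $R\oplus TW\oplus R$ is
$$(\sigma,Y,\rho)\ \mapsto\ \big(X\sigma-g(X,Y),\ \ \nabla_XY+\rho X+\sigma SX,\ \ X\rho-g(SX,Y)\big).$$
It is flat if and only if $g$ is conformally flat (\cite{beg}).

Now let $S$ and $\bar S$ be the Schouten tensors of $M$ and $N$. For $X\in TM$, let $\theta(X)n$ be the normal part of $\bar SX$. Define a smooth tensor on $M$ by
$$T:=({\rm tr}A)A-A^2-\tfrac14\left(({\rm tr}A)^2-{\rm tr}A^2\right){\rm Id}.$$
It commutes with $A$, and its eigenvalues $\tau_i$ satisfy $\tau_i+\tau_j=\kappa_i\kappa_j$ for $i\neq j$. Consequently the numbers $p_i:=\kappa_i^2-2\tau_i$ are
$$p_1=am,\qquad p_2=bm,\qquad p_3=-ab. \eqno{(2.2.1)}$$
The Weyl tensor of $N$ vanishes, so the Gauss equation says that the tangential part of $\bar SX$ is $(S-T)X$.

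Let $E$ be the complexification of $R\oplus TM\oplus R\oplus R$, with the direct sum Hermitian metric. For $\lambda\in\mathbb C$ we define a connection on $E$ by
$$\hat D^\lambda_X\begin{pmatrix}\sigma\\ Y\\ \nu\\ \rho\end{pmatrix}:=
\begin{pmatrix}X\sigma-g(X,Y)\\ \nabla_XY+\rho X+\sigma(S-\lambda^2T)X-\lambda\nu AX\\
X\nu+\lambda g(AX,Y)+\lambda\sigma\theta(X)\\ X\rho-g((S-\lambda^2T)X,Y)-\lambda\nu\theta(X)\end{pmatrix}.$$

\hd{Proposition 2.1.} {\it The connection $\hat D^\lambda$ is flat for every $\lambda\in\mathbb C$.}

\hd{Proof.} The connection $\hat D^0$ is the sum of the tractor connection of $M$ and a trivial connection. The connection $\hat D^1$ is the pull-back of the tractor connection of $N$, written for the section $(\sigma,Y+\nu n,\rho)$. So both are flat. The map $\nu\mapsto-\nu$ carries $\hat D^1$ to $\hat D^{-1}$, which is therefore flat too.

Write $\hat D^\lambda=\hat D^0+\lambda B+\lambda^2C$. Applied to $(\sigma,Y,\nu,\rho)$, the products $C(X)C(X')$, $B(X)C(X')$ and $C(X)B(X')$ give
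$$(0,0,0,-\sigma g(TX,TX')),\qquad (0,0,-\sigma g(AX,TX'),0),\qquad (0,0,0,-\nu g(TX,AX')).$$
Each is symmetric in $X$ and $X'$, because $A$ and $T$ are self-adjoint and commute. Hence the curvature of $\hat D^\lambda$ has no terms in $\lambda^3$ and $\lambda^4$. It is a polynomial of degree at most two which vanishes at $\lambda=0,\pm1$. \qedd

For $\lambda\neq0$, we use $(\lambda\sigma,Y,\nu,\rho/\lambda)$ as new components. Then $\hat D^\lambda$ becomes a flat connection of the form
$$D^\lambda=\nabla+\lambda\Phi+B_0+\lambda^{-1}B_1. \eqno{(2.2.2)}$$
Here $\Phi$, $B_0$, $B_1$ are smooth ${\rm End}(E)$-valued 1-forms on $M$ which do not depend on $\lambda$, and
$$\Phi(X)(\sigma,Y,\nu,\rho)=\big(-g(X,Y),\ \ \rho X-\sigma TX-\nu AX,\ \ g(AX,Y),\ \ g(TX,Y)\big).$$

\hd{Lemma 2.2.} {\it (1) At every point of $M$, the eigenvalues of $\Phi(X)$ are
$$\pm\sqrt{-1}\,|dx(X)|,\qquad \pm\sqrt{-1}\,|dy(X)|,\qquad \pm|dz(X)|.$$

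(2) A principal frame on $\Omega$ determines a smooth frame of $E$ in which $\Phi(\xi_1\partial_x+\xi_2\partial_y+\xi_3\partial_z)$ is a diagonalizable matrix depending only on $(\xi_1,\xi_2,\xi_3)\in R^3$.}

\hd{Proof.} Let $X=\sum X_ie_i$. The map $\Phi(X)$ interchanges $TM$ and the 3-dimensional space of triples $w=(\sigma,\nu,\rho)$. Put $n_i:=(-1,\kappa_i,\tau_i)$ and $\ell_i(w):=\rho-\tau_i\sigma-\kappa_i\nu$. Then
$$\Phi(X)e_i=X_in_i,\qquad \Phi(X)w=\sum X_i\ell_i(w)e_i,\qquad \ell_i(n_j)=\tau_i+\tau_j-\kappa_i\kappa_j=-p_i\delta_{ij}.$$
Thus $\Phi(X)^2e_i=-p_iX_i^2e_i$, and the characteristic polynomial of $\Phi(X)$ is $\prod_i(t^2+p_iX_i^2)$. With (2.2.1) this gives (1).

On $\Omega$ all $p_i$ are non-zero, so the vectors $e_i$, $l_in_i$ form a frame of $E$. If $X_i=l_i\xi_i$, then
$$\Phi(X)e_i=\xi_i\,l_in_i,\qquad \Phi(X)(l_in_i)=-({\rm sign}\,p_i)\,\xi_ie_i.$$
This gives (2). \qedd

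\sect{3. A minimizing property of straight segments}

We begin with a lemma on linear ordinary differential equations. For a square matrix $\Lambda$, let $\alpha(\Lambda)$ be the largest real part of its eigenvalues.

\hd{Lemma 3.1.} {\it Let $\Lambda(t)$ and $G_s(t)$ be continuous matrix functions on $[0,1]$, with $G_s$ bounded uniformly for $s\geq1$. Let $P_s$ be the map $w(0)\mapsto w(1)$ for the equation $w'=(s\Lambda+G_s)w$.

(1) We have \ $\displaystyle\limsup_{s\to\infty}s^{-1}\log\|P_s\|\leq\int_0^1\alpha(\Lambda(t))\,dt$.

(2) If $\Lambda$ is constant and diagonalizable, then \ $\displaystyle\liminf_{s\to\infty}s^{-1}\log\|P_s\|\geq\alpha(\Lambda)$.}

\hd{Proof.} (1) Let $\varepsilon>0$ and $t_0\in[0,1]$. Put $\Lambda(t_0)$ in triangular form, and rescale the basis so that the entries off the diagonal are small. This gives a Hermitian product for which
$${\rm Re}\langle\Lambda(t)w,w\rangle\leq(\alpha(\Lambda(t))+\varepsilon)|w|^2$$
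holds for all $t$ near $t_0$. Divide $[0,1]$ into finitely many intervals, each equipped with such a product. On each interval, $(\log|w|)'\leq s(\alpha(\Lambda)+\varepsilon)+O(1)$. The finitely many changes of norm cost a factor independent of $s$. Letting $s\to\infty$ and then $\varepsilon\to0$, we obtain (1).

(2) We may assume that $\Lambda$ is diagonal. Write $w=w_++w_-$, where $w_+$ is the component belonging to the eigenvalues of real part $\alpha=\alpha(\Lambda)$. Let $\varepsilon>0$ be so small that the other real parts are at most $\alpha-\varepsilon$. Then $u:=|w_+|^2-|w_-|^2$ satisfies
$$u'\geq2s\alpha|w_+|^2-2s(\alpha-\varepsilon)|w_-|^2-C|w|^2=s(2\alpha-\varepsilon)u+(s\varepsilon-C)|w|^2,$$
with $C$ independent of $s$. Take a unit vector $w(0)$ with $w_-(0)=0$. For $s\geq C/\varepsilon$ we get $|w(1)|^2\geq u(1)\geq e^{s(2\alpha-\varepsilon)}$. As $\varepsilon$ is arbitrarily small, (2) follows. \qedd

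\hd{Definition and Notation 1.} We lift all objects to $\tilde M$, and denote by $\tilde\Omega$ the inverse image of $\Omega$. Paths are piecewise smooth. Since $D^\lambda$ is flat and $\tilde M$ is simply connected, the parallel transport $P_\lambda(p,q):E_p\to E_q$ depends only on $p,q\in\tilde M$. We put
$$d_V(p,q):=\limsup_{s\to+\infty}\frac1s\log\|P_{s}(p,q)\|,\qquad d_H(p,q):=\limsup_{s\to+\infty}\frac1s\log\|P_{\sqrt{-1}s}(p,q)\|.$$
Both functions satisfy the triangle inequality $d(p,r)\leq d(p,q)+d(q,r)$.

A {\it straight segment with velocity $(\xi_1,\xi_2,\xi_3)$} is a path $[0,1]\to\tilde\Omega$ whose tangent vector is $\xi_1\partial_x+\xi_2\partial_y+\xi_3\partial_z$, with constant $\xi_i$, for a continuous principal frame along it. \qedd

\hd{Proposition 3.1.} {\it (1) For every path $\gamma$ in $\tilde M$ from $p$ to $q$,
$$d_V(p,q)\leq\int_\gamma|dz|,\qquad d_H(p,q)\leq\int_\gamma\max(|dx|,|dy|).$$
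In particular, $d_H(p,q)\leq\bar m\,\dist(p,q)$.

(2) If a straight segment with velocity $(\xi_1,\xi_2,\xi_3)$ runs from $p$ to $q$, then
$$d_V(p,q)=|\xi_3|,\qquad d_H(p,q)=\max(|\xi_1|,|\xi_2|).$$}

\hd{Proof.} It is enough to treat smooth paths. Trivialize $E$ along $\gamma$. By (2.2.2), the equation of parallel transport has the form considered in Lemma 3.1. We have $\Lambda=-\Phi(\gamma')$ if $\lambda=s$, and $\Lambda=-\sqrt{-1}\,\Phi(\gamma')$ if $\lambda=\sqrt{-1}s$. By Lemma 2.2-(1), $\alpha(\Lambda)$ equals $|dz(\gamma')|$ in the first case and $\max(|dx(\gamma')|,|dy(\gamma')|)$ in the second. So (1) follows from Lemma 3.1-(1) and (2.1.3).

Along a straight segment we use the frame of Lemma 2.2-(2). Then Lemma 3.1-(2) gives the opposite inequalities. \qedd

\sect{4. Completeness of the $z$-surfaces}

In this section we assume $\Omega\neq\emptyset$ and prove Main Theorem 1.

\hd{Definition and Notation 2.} Let $\Omega'\to\Omega$ be the 8-fold covering formed by all principal frames $(e_1,e_2,e_3)$. On $\Omega'$ the commuting vector fields $\partial_x,\partial_y,\partial_z$ are globally defined. Their local flows preserve the finite measure
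$$d\mu:=dx\,dy\,dz=(l_1l_2l_3)^{-1}dv_g=abm\,dv_g .$$
For $p\in\Omega'$ and $\xi\in R^2$, let $\psi_p(\xi)$ be the point reached at time $1$ by the integral curve of $\xi_1\partial_x+\xi_2\partial_y$ which starts at $p$, provided that the curve exists so long. The set of such pairs $(p,\xi)$ is open. Since the fields commute, the partial derivatives of $\psi_p$ are $\partial_x$ and $\partial_y$.

Let $\varrho(p)\in(0,\infty]$ be the largest number such that $\psi_p$ is defined on
$$Q_p:=\{\xi\in R^2\ |\ |\xi|_\infty<\varrho(p)\}.$$
The function $\varrho$ is lower semicontinuous. We denote by $\tilde\psi_p:Q_p\to\tilde\Omega$ a lift of the projection of $\psi_p$ to $M$. \qedd

A path of finite length in the coordinates $(x,y)$ might a priori leave every compact subset of $\tilde M$. The next lemma excludes this.

\hd{Lemma 4.1.} {\it Suppose that $\varrho(p)<\infty$ and that
$$I(p):=\int_{Q_p}(l_1l_2l_3)\circ\psi_p\ d\xi<\infty.$$
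Then $\tilde\psi_p$ extends continuously to the closed square $\overline{Q_p}$. The extension maps some boundary point into $\tilde M\setminus\tilde\Omega$.}

\hd{Proof.} We regard $a,b,m,l_i$ as functions of $(x,y)\in Q_p$. All squares and rectangles below have sides parallel to the axes. The letter $C$ denotes constants which may depend on $p$. We claim that every square $Q\subset Q_p$ of sufficiently small side $r$ satisfies
$$\int_Q(l_1+l_2)\,dx\,dy\leq C\,r^{9/8}. \eqno{(4.1)}$$
The square $Q$ is covered by its three subsets
$$Q^0:=\{m\leq2r^{1/4}\},\qquad Q^a:=\{a>r^{1/4}\},\qquad Q^b:=\{b>r^{1/4}\}.$$

On $Q^0$ we have $l_1^2+l_2^2\leq2r^{1/4}\,l_1l_2l_3$ by (2.1.2). By the Schwarz inequality, the integral over $Q^0$ is at most $2\,r^{9/8}I(p)^{1/2}$.

On $Q^a$ we have $l_1\leq r^{-1/4}$, so $l_1$ contributes at most $r^{7/4}$. To estimate $l_2$, put $h:=r^{1/2}/(8K)$. For small $r$ we have $r\leq h\leq\varrho(p)$. So we can enlarge $Q$ in the $x$-direction to a rectangle $Q'\subset Q_p$ of width $h$ and height $r$. Lemma 2.1 with $a_0=r^{1/4}$ gives
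$$l_2(x,y)\leq2\,l_2(x',y)\qquad {\rm for}\ \ (x,y)\in Q^a,\ \ (x',y)\in Q'.$$
We average over $x'$ and use $\int_{Q_p}l_2^2\leq\bar m\,I(p)$. This yields
$$\int_{Q^a}l_2\leq\frac{2r}{h}\int_{Q'}l_2\leq\frac{2r}{h}\,(rh)^{1/2}\,(\bar m\,I(p))^{1/2}=C\,r^{5/4}.$$
The set $Q^b$ is treated in the same way, and (4.1) is proved.

We now use Morrey's argument. For $q\in\tilde M$ put $w:=\dist(q,\tilde\psi_p(\cdot))$. This function is locally Lipschitz, with $|dw|\leq l_1+l_2$. By (4.1) and the Poincar\'e inequality, the mean values of $w$ over $Q$ and over a quarter of $Q$ differ by at most $Cr^{1/8}$. Summing over successive quarters, we see that the value of $w$ at any point of $Q$ differs from its mean over $Q$ by at most $Cr^{1/8}$. The constant does not depend on $q$. Hence
$$\dist(\tilde\psi_p(\xi),\tilde\psi_p(\xi'))\leq C\,|\xi-\xi'|_\infty^{1/8}$$
whenever $\xi,\xi'\in Q_p$ and $|\xi-\xi'|_\infty$ is small. Thus $\tilde\psi_p$ is uniformly continuous. Since $\tilde M$ is complete, it extends to $\overline{Q_p}$.

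Suppose that the image of $\overline{Q_p}$ were contained in $\tilde\Omega$. Then, for every $\xi\in\overline{Q_p}$, the integral curve defining $\psi_p(\xi)$ would stay in a compact subset of $\Omega'$ for times less than $1$. It would therefore exist at time $1$. As the domain of $\psi_p$ is open, it would contain a larger square than $Q_p$. This contradicts the definition of $\varrho(p)$. \qedd

The second lemma follows the pattern of the usual proof of Sard's theorem.

\hd{Lemma 4.2.} {\it Let $W$ be a Riemannian manifold with a countable base, $\Delta$ a smooth function on $W$, and $Z$ any subset of $\Delta^{-1}(0)$. Let $\zeta:Z\to R$ be a function such that
$$|\zeta(q)-\zeta(q')|\leq\int_\gamma|\Delta|^{1/6}\,ds$$
for all $q,q'\in Z$ and every path $\gamma$ in $W$ from $q$ to $q'$. Then $\zeta(Z)$ has Lebesgue measure zero.}

\hd{Proof.} We use induction on $k=\dim W$. For $k=0$ the set $Z$ is countable. Let $k\geq1$. It suffices to consider the points of $Z$ in one compact coordinate cube.

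At a point where $\Delta$ vanishes to finite order, some partial derivative $\partial^\beta\Delta$, with $|\beta|\geq0$, vanishes and has non-zero differential. So all such points lie in the countably many hypersurfaces $\{\partial^\beta\Delta=0,\ d\,\partial^\beta\Delta\neq0\}$. The assumption of the lemma is inherited by each hypersurface with its induced metric. By induction, $\zeta$ maps these points of $Z$ to a null set.

Let $Z_\infty$ be the set of the remaining points, where $\Delta$ vanishes to infinite order. Divide the cube into $j^k$ equal small cubes. On a small cube which meets $Z_\infty$, Taylor's formula gives $|\Delta|\leq Cj^{-6k}$. The oscillation of $\zeta$ on that cube is then at most $Cj^{-k-1}$. Hence $\zeta(Z_\infty)$ has outer measure at most $C/j$ for every $j$. \qedd

\hd{Theorem 1.} {\it For $\mu$-almost every $p\in\Omega'$ we have $\varrho(p)=\infty$. For such $p$ and all $\xi,\xi'\in R^2$,
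$$d_H(\tilde\psi_p(\xi),\tilde\psi_p(\xi'))=|\xi-\xi'|_\infty. \eqno{(4.2)}$$}

\hd{Proof.} {\sc Step 1.} For fixed $\xi$, the map $p\mapsto\psi_p(\xi)$ is a diffeomorphism between open subsets of $\Omega'$ which preserves $\mu$. By Fubini's theorem, we have for every $L>0$
$$\int_{\{\varrho\leq L\}}I(p)\,d\mu(p)\leq4L^2\int_{\Omega'}l_1l_2l_3\,d\mu\leq32L^2\,{\rm Vol}(M).$$
Hence $I(p)<\infty$ for almost every $p$ with $\varrho(p)<\infty$.

{\sc Step 2.} Suppose that $\{\varrho<\infty\}$ has positive measure. We apply Fubini's theorem in a coordinate box. We find a $z$-line $z\mapsto p(z)$ in $\Omega'$ and a set $J\subset R$ of positive measure such that $\varrho(p(z))$ and $I(p(z))$ are finite for all $z\in J$.

Lift the projection of this line to a line $\tilde p(z)$ in $\tilde\Omega$. Choose the lifts $\tilde\psi_{p(z)}$ so that they send $0$ to $\tilde p(z)$. For each $z\in J$, Lemma 4.1 gives a point $q(z)\in\tilde M$ with $\Delta(q(z))=0$ which is a limit of points of $\tilde\psi_{p(z)}(Q_{p(z)})$. The form $dz$ vanishes along $\tilde\psi_{p(z)}$, and $|dz|$ is bounded on $\tilde M$. So $\tilde p(z)$ and $q(z)$ are joined by paths on which $\int|dz|$ is arbitrarily small.

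{\sc Step 3.} Let $z,z'\in J$, and let $\gamma$ be any path in $\tilde M$ from $q(z)$ to $q(z')$. Prolong $\gamma$ at both ends by the paths of Step 2, so that it runs from $\tilde p(z)$ to $\tilde p(z')$. These two points are also joined by a straight segment with velocity $(0,0,z'-z)$. By Proposition 3.1 and (2.1.3),
$$|z-z'|=d_V(\tilde p(z),\tilde p(z'))\leq\int_\gamma|dz|\leq\int_\gamma\Delta^{1/6}\,ds.$$
In particular, the map $z\mapsto q(z)$ is injective. Its inverse $\zeta:q(J)\to J$ satisfies the assumption of Lemma 4.2 with $W=\tilde M$. So $J$ has measure zero, which is a contradiction. This proves the first assertion.

If $\varrho(p)=\infty$, then $\tilde\psi_p$ maps the segment from $\xi$ to $\xi'$ to a straight segment with velocity $(\xi'-\xi,0)$. Thus (4.2) is Proposition 3.1-(2). \qedd

The measures $\mu$ and $dv_g$ have the same null sets on $\Omega'$. Therefore Theorem 1 and the inequality $d_H\leq\bar m\,\dist$ prove Main Theorem 1, with $c=1/\bar m$.

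\sect{5. Closed 3-manifolds carrying generic points}

A geodesic metric space is {\it $\delta$-hyperbolic} if each side of every geodesic triangle lies in the $\delta$-neighbourhood of the other two sides. We use the following facts.

\vspace{1mm}
(A) If a word hyperbolic group acts properly, cocompactly and isometrically on a proper geodesic space, then this space is $\delta$-hyperbolic for some $\delta$ (\cite[I.8.19, III.H.1.9]{bh}).

(B) In a $\delta$-hyperbolic space, a geodesic joining the end points of a path of length $l\geq1$ stays within distance $\delta\log_2l+1$ of that path (\cite[III.H.1.6]{bh}).

(C) If the fundamental group of a closed 3-manifold has no subgroup $\mathbb Z^2$, then it is word hyperbolic. Indeed, by Perelman's geometrization theorem, it has a subgroup of index at most two which is a free product of finitely many finite groups, copies of $\mathbb Z$ and fundamental groups of closed hyperbolic 3-manifolds (see \cite{afw}).

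\hd{Proposition 5.1.} {\it Suppose that $\Omega\neq\emptyset$. Let $\Gamma_0$ be a normal subgroup of $\pi_1(M)$. Suppose that there is a constant $C_0$ with $d_H(p,\gamma p)\leq C_0$ for all $p\in\tilde M$ and $\gamma\in\Gamma_0$. Then $\pi_1(M)/\Gamma_0$ is not word hyperbolic.}

\hd{Proof.} Suppose the contrary. By (A), the covering $\hat M:=\tilde M/\Gamma_0$ is $\delta$-hyperbolic. For $p,q\in\tilde M$ and $\gamma\in\Gamma_0$ we have
$$d_H(p,q)\leq d_H(p,\gamma p)+d_H(\gamma p,q)\leq C_0+\bar m\,\dist(\gamma p,q).$$
Now let $p\in\Omega'$ satisfy $\varrho(p)=\infty$, and let $\hat\psi_p$ be the projection of $\tilde\psi_p$ to $\hat M$. By (4.2),
$$\dist(\hat\psi_p(\xi),\hat\psi_p(\xi'))\geq(|\xi-\xi'|_\infty-C_0)/\bar m. \eqno{(5.1)}$$

Let $L$ be large, and let $\ell(p)$ be the length of the image under $\hat\psi_p$ of the boundary of $[0,L]^2$. We have $l_1,l_2\leq l_3$, and the maps $p\mapsto\psi_p(\xi)$ preserve $\mu$. Hence
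$$\int_{\Omega'}\ell\,d\mu\leq4L\int_{\Omega'}l_3\,d\mu=32L\int_\Omega\sqrt{ab}\;m\,dv_g.$$
By Theorem 1, we can therefore choose $p$ with $\varrho(p)=\infty$ and $\ell(p)\leq C_1L$, where $C_1$ is independent of $L$.

Let $c_1,\dots,c_4$ be the images of the four sides of the square, in cyclic order. Let $s_i$ be a geodesic with the same end points as $c_i$. Every point of $s_1$ is within $2\delta$ of $s_2\cup s_3\cup s_4$. If no point of $s_1$ is within $2\delta$ of $s_3$, then, since $s_1$ is connected, some point of it is within $2\delta$ of both $s_2$ and $s_4$. In either case, $\dist(s_i,s_{i+2})\leq4\delta$ for $i=1$ or $i=2$. By (5.1) and (B), we obtain
$$(L-C_0)/\bar m\leq\dist(c_i,c_{i+2})\leq4\delta+2\left(\delta\log_2(C_1L)+1\right).$$
This is false for large $L$. \qedd

Before proving Main Theorem 2, we give the examples needed for it. Locally they are the known cones and rotation hypersurfaces over surfaces of constant curvature (cf. \cite{la}). Recall that the product of $S^1$ with a manifold of constant curvature is conformally flat.

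\hd{Example 1.} Let $T^2\subset S^3$ be the Clifford torus. Then $T^2\times S^1$ is a flat hypersurface of $S^3\times S^1$ with principal curvatures $1,-1,0$.

\hd{Example 2.} Let $\Sigma$ be a closed oriented surface of genus at least two. Let $h,h'$ be hyperbolic metrics on $\Sigma$ which are not isotopic. By Labourie \cite{lab} and Schoen \cite{sch}, there is a positive $h$-self-adjoint Codazzi tensor $B$ with $\det B=1$ such that $h(B\cdot,B\cdot)$ is isotopic to $h'$. In particular, $B\not\equiv{\rm Id}$.

The pair $(h,B)$ satisfies the Gauss and Codazzi equations for ambient curvature $-2$. So $(\Sigma,h)$ is a surface with shape operator $B$ in a 3-manifold $W=\Sigma\times(-\varepsilon,\varepsilon)$ of constant curvature $-2$. Then $\Sigma\times S^1$ is a conformally flat hypersurface of $W\times S^1$. Its principal curvatures are $0$ and the eigenvalues of $B$. Thus it is generic wherever $B\neq{\rm Id}$.

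\hd{Theorem 2.} {\it Let $f:M\to N$ be a closed conformally flat hypersurface with a generic point. Then $\pi_1(M)$ contains $\mathbb Z^2$. If $M$ is modelled on one of the eight geometries, then this geometry is $R^3$ or $H^2\times R$.}

\hd{Proof.} Proposition 5.1 with $\Gamma_0=\{1\}$ shows that $\pi_1(M)$ is not word hyperbolic. By (C) it contains $\mathbb Z^2$. This excludes the geometries $S^3$, $S^2\times R$ and $H^3$. Closed manifolds modelled on $Nil$ or $Sol$ have no conformally flat metric, by Goldman \cite{go}.

It remains to exclude $\widetilde{SL}_2$. After passing to a finite covering, $M$ is an oriented circle bundle with Euler number $e\neq0$ over a closed oriented surface $\Sigma$ of genus at least two (\cite{sc}). The class $t\in\pi_1(M)$ of the fibre is central, and $t^e$ is a product of commutators. The quotient $\pi_1(M)/\langle t\rangle=\pi_1(\Sigma)$ is word hyperbolic. We shall obtain a contradiction by showing that $\Gamma_0=\langle t\rangle$ satisfies the assumption of Proposition 5.1.

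Let $p\in\tilde M$. We identify the fibres of $E$ along the orbit of $p$, and put $H_s:=P_{\sqrt{-1}s}(p,tp)$. Then $P_{\sqrt{-1}s}(p,t^kp)=H_s^k$ for all $k\in\mathbb Z$. Since $t$ is central, each generalized eigenspace of $H_s$ is invariant under the whole holonomy group. On such a space $H_s^e$ is a product of commutators, and so it has determinant $1$. Therefore all eigenvalues of $H_s$ have absolute value $1$.

It follows that the coefficients of the characteristic polynomials of $H_s^{\pm1}$ are bounded independently of $s$. These polynomials have degree $6$. By the Cayley--Hamilton theorem, for $k\geq1$,
$$\|H_s^{\pm k}\|\leq C_k\,(1+\|H_s^{\pm1}\|)^5,$$
where $C_k$ does not depend on $s$. Taking logarithms, dividing by $s$ and letting $s\to\infty$, we get
$$d_H(p,t^{\pm k}p)\leq5\,d_H(p,t^{\pm1}p)\leq5\,\bar m\,\dist(p,tp).$$
As $t$ is central, the function $\dist(p,tp)$ descends to the compact manifold $M$, and hence it is bounded. This contradicts Proposition 5.1. \qedd

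\hd{Proof of Main Theorem 2.} Part (1) and the necessity in part (2) are Theorem 2. A closed manifold modelled on $R^3$ is finitely covered by $T^3$. One modelled on $H^2\times R$ is finitely covered by some $\Sigma\times S^1$ (\cite{sc}). So the sufficiency follows from Examples 1 and 2. \qedd

The fundamental group of a closed hyperbolic manifold has no subgroup $\mathbb Z^2$. Hence Main Theorem 2 gives the first of the next two corollaries at once.

\hd{Corollary 5.1.} {\it Let $N$ be a closed hyperbolic 4-manifold. Let $f:M\to N$ be a closed conformally flat hypersurface such that $f_*:\pi_1(M)\to\pi_1(N)$ is injective. Then $f$ is a branched channel hypersurface.}

\hd{Corollary 5.2.} {\it Let $M=H^3/\Gamma$ be a closed orientable hyperbolic 3-manifold, and let $f$ be a conformal immersion of $M$ into a conformally flat 4-manifold. Then $f$ is a branched channel hypersurface. On the set of non-umbilic points, each leaf of the double principal distribution is covered by one of the following surfaces of $H^3$:

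(i) a geodesic sphere;

(ii) a surface at constant distance (possibly zero) from a totally geodesic plane, where the plane covers a closed surface in $M$.}

\hd{Proof.} The first assertion is Main Theorem 2-(1). On the non-umbilic set $V$, let $\beta$ be the difference of the simple and the double principal curvature. Let $\omega$ be a unit 1-form dual to the simple direction. The form $\beta\omega$ is closed, and its leaves are totally umbilic in $M$ (\cite[Lemma 3.1]{lz}). These facts are local and conformally invariant, so we may use the hyperbolic metric from now on.

We first show that the leaves are complete. Regard $H^3$ as the hyperboloid in $R^4_1$. Near a path in a lifted leaf, write $\beta\omega=dt$. The nearby leaves lie in surfaces $\langle X,c(t)\rangle=k(t)$, where $c$ and $k$ are smooth and $\langle c,c\rangle+k^2=1$. Differentiating the identity $\langle X,c(t(X))\rangle=k(t(X))$, we obtain
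$$|dt|\cdot|\langle X,c'(t)\rangle-k'(t)|=1.$$
So $|\beta\omega|$ stays away from zero along any path of finite length in a leaf. Such a path cannot approach an umbilic point, and the leaves are complete. Hence a lifted leaf $F$ is a whole geodesic sphere, horosphere, plane or equidistant surface. For each $\gamma\in\Gamma$, the leaf $\gamma F$ is equal to $F$ or disjoint from it.

Suppose that $F$ is a horosphere, and let $p\in F$. If $\gamma p$ lies in the open horoball bounded by $F$, then so does $\gamma F$. Hence $\gamma$ fixes the centre of $F$. The stabilizer of an ideal point in $\Gamma$ is trivial or preserves a geodesic. So all points of $\Gamma p$ in the horoball lie at bounded distance from one geodesic. This is impossible, because $M$ is compact.

Suppose next that the ideal boundary of $F$ is a circle. No translate of this circle crosses it transversally, since the two leaves would then intersect. So the $\Gamma$-orbit of the circle is not dense in the space of circles. By the theorem of Ratner \cite{ra} and Shah \cite{sh}, a plane whose boundary circle has a non-dense orbit covers a closed surface in $M$. \qedd

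{\small
\begin{thebibliography}{99}
\bibitem{afw} M. Aschenbrenner, S. Friedl and H. Wilton, {\it 3-Manifold Groups}, EMS Series of Lectures in Mathematics, 2015.
\bibitem{beg} T. N. Bailey, M. G. Eastwood and A. R. Gover, Thomas's structure bundle for conformal, projective and related structures, Rocky Mountain J. Math. 24 (1994), 1191--1217.
\bibitem{bh} M. R. Bridson and A. Haefliger, {\it Metric Spaces of Non-Positive Curvature}, Springer, 1999.
\bibitem{bc} F. E. Burstall and D. M. J. Calderbank, Conformal submanifold geometry I--III, arXiv:1006.5700.
\bibitem{bhs} F. E. Burstall, U. Hertrich-Jeromin and Y. Suyama, Curvilinear coordinates on generic conformally flat hypersurfaces and constant curvature 2-metrics, J. Math. Soc. Japan 70 (2018), 617--649.
\bibitem{cdm} M. do Carmo, M. Dajczer and F. Mercuri, Compact conformally flat hypersurfaces, Trans. Amer. Math. Soc. 288 (1985), 189--203.
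\bibitem{ca} \'E. Cartan, La d\'eformation des hypersurfaces dans l'espace conforme r\'eel \`a $n\geq5$ dimensions, Bull. Soc. Math. France 45 (1917), 57--121.
\bibitem{go} W. M. Goldman, Conformally flat manifolds with nilpotent holonomy and the uniformization problem for 3-manifolds, Trans. Amer. Math. Soc. 278 (1983), 573--583.
\bibitem{he1} U. Hertrich-Jeromin, On conformally flat hypersurfaces and Guichard's nets, Beitr\"age Algebra Geom. 35 (1994), 315--331.
\bibitem{he2} U. Hertrich-Jeromin, {\it Introduction to M\"obius Differential Geometry}, Cambridge Univ. Press, 2003.
\bibitem{jl} X. Ji and T. Li, Generic conformally flat hypersurfaces in $\mathbb R^4$, arXiv:1709.01657.
\bibitem{knps} L. Katzarkov, A. Noll, P. Pandit and C. Simpson, Harmonic maps to buildings and singular perturbation theory, Comm. Math. Phys. 336 (2015), 853--903.
\bibitem{lab} F. Labourie, Surfaces convexes dans l'espace hyperbolique et $\mathbb{CP}^1$-structures, J. London Math. Soc. 45 (1992), 549--565.
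\bibitem{la} J. Lafontaine, Conformal geometry from the Riemannian viewpoint, in {\it Conformal Geometry}, Aspects Math. E12, Vieweg, 1988.
\bibitem{lz} M. Lai and Y. Zhu, Compact conformally flat hypersurfaces in $\mathbb R^4$, arXiv:2612.45993.
\bibitem{pi} U. Pinkall, Compact conformally flat hypersurfaces, in {\it Conformal Geometry}, Aspects Math. E12, Vieweg, 1988.
\bibitem{ra} M. Ratner, Raghunathan's topological conjecture and distributions of unipotent flows, Duke Math. J. 63 (1991), 235--280.
\bibitem{sch} R. Schoen, The role of harmonic mappings in rigidity and deformation problems, in {\it Complex Geometry (Osaka, 1990)}, Dekker, 1993.
\bibitem{sc} P. Scott, The geometries of 3-manifolds, Bull. London Math. Soc. 15 (1983), 401--487.
\bibitem{sh} N. A. Shah, Closures of totally geodesic immersions in manifolds of constant negative curvature, in {\it Group Theory from a Geometrical Viewpoint (Trieste, 1990)}, World Scientific, 1991.
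\bibitem{su} Y. Suyama, Generic conformally flat hypersurfaces and surfaces in 3-sphere, arXiv:2003.13950.
\end{thebibliography}}

\end{document}
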